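# A short proof of the enclosure theorem for the anisotropic Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuan, Lin and Sini showed that an indicator function built from oscillating-decaying solutions recovers the convex hull of a Lipschitz obstacle, penetrable or impenetrable, in an anisotropic electromagnetic medium. We give a short, self-contained proof. The special solutions come from one contour integral, and one compactness argument controls the reflected field for both kinds of obstacle.

## 1. Previous results and what is new

The enclosure method is due to Ikehata [6]. For isotropic Maxwell systems it was developed by Zhou [16], and by Kar and Sini [8], who treated Lipschitz obstacles using a Meyers-type $L^p$ estimate and layer potentials. Kuan, Lin and Sini [9, Theorem 1.1] proved the anisotropic theorem by combining those tools with the oscillating-decaying (OD) solutions of Nakamura, Uhlmann and Wang [12]. Theirs is the only proof I know.

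What is new here is the proof, which uses no result of [8], [9] or [12].

| Step | In [9] | Here |
|---|---|---|
| Reduction to an elliptic system | $8\times8$ factorization and tensor computations | One identity and a sum of squares |
| OD solutions | First-order ODE system, block-diagonalized order by order | One Cauchy integral |
| Reflected field, penetrable case | Meyers estimate and Besov embeddings | Weak convergence (Lemma 3) |
| Reflected field, impenetrable case | The same, plus an exterior problem, layer potentials and interpolation | The same Lemma 3 |

The proof also allows a matrix-valued permeability and a merely bounded permittivity inside the obstacle. It applies to all solutions with the asymptotic form used in [9].

Several ideas are borrowed. Contour integrals of inverse symbols are classical in elliptic boundary problems [14]. Our vector potential is a Lorenz-gauge potential, essentially the field $B$ of [9]. The Runge argument is Lax's [10], and the energy identities are the usual ones of the enclosure method. Treating the $k^2$ term as a compact perturbation is familiar from monotonicity methods [1, 4]. Ikehata [7] uses concentration of energy to discard a lower-order term in the scalar probe method.

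## 2. Statement

### The medium

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain, let $D\Subset\Omega$ be a nonempty open set with Lipschitz boundary, and let $k>0$. Let $\epsilon_0,\mu\in C^\infty(\overline\Omega)$ be real symmetric positive definite matrices. Extend them to $\mathbb R^3$ with the same properties, constant outside a compact set.

A *background solution* is a pair of $H(\operatorname{curl})$ fields satisfying

$$\operatorname{curl}E=ik\mu H,\qquad \operatorname{curl}H=-ik\epsilon_0E. \tag{1}$$

Since $H$ determines $E$, we also call $H$ a background solution. With the obstacle present, (1) holds in a set $G$, with $\epsilon$ in place of $\epsilon_0$:

- **Penetrable case.** Here $G=\Omega$. The real symmetric matrix $\epsilon\in L^\infty$ is uniformly positive definite and equals $\epsilon_0$ outside $D$. On $D$, the matrix $\epsilon_0-\epsilon$ is uniformly positive or uniformly negative definite, as in [9, Remark 5.2].
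- **Impenetrable case.** Here $G=\Omega\setminus\overline D$, $\epsilon=\epsilon_0$, and $\nu\times H=0$ on $\partial D$.

The impedance maps $\Lambda_D,\Lambda_\emptyset$ send $\nu\times H|_{\partial\Omega}$ to $\nu\times E|_{\partial\Omega}$, with and without the obstacle. We assume that $k$ is not an eigenvalue of these two problems, so that the maps are defined.

Fix a unit vector $\rho$ and put $h=h_D(\rho)=\inf_{x\in D}x\cdot\rho$. Rotate coordinates so that $\rho=e_3$ and the direction of oscillation is $e_1$. Write

$$x=(x',x_3),\qquad \Omega_t=\Omega\cap\{x_3>t\},\qquad d=x_3-t.$$

The dot product is bilinear. The $L^2(O)$ inner product and norm are $(\cdot,\cdot)_O$ and $\|\cdot\|_O$, with the subscript omitted when $O=\Omega$.

### OD solutions and the indicator

An *OD family of order $j\ge1$* consists of background solutions $(E_t,H_t)$ in $\Omega_t$, depending on $\tau\ge1$, with the following properties for each $t$. Asymptotics refer to $\tau\to\infty$.

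**(O0)** For fixed $\tau$, $H_{t-\eta}\to H_t$ in $H(\operatorname{curl},\Omega_t)$ as $\eta\downarrow0$.

**(O1)** For some continuous profile $\mathcal E_t:\mathbb R^2\times[0,\infty)\to\mathbb C^3$,

$$\big\|E_t-\tau^je^{i\tau x_1}\mathcal E_t(x',\tau d)\big\|_{\Omega_t}=O(\tau^{j-3/2}).$$

**(O2)** For every $s>t$, $\ \|E_t\|_{\Omega_s}+\|H_t\|_{\Omega_s}=o(\tau^{-1/2})$.

Put $Z_t=\{x':\mathcal E_t(x',\cdot)\not\equiv0\}$. For impenetrable obstacles only, we also require $H_t$ to be of lower order:

**(O3)** $|H_t|\le C\tau^{j-1}1_{Z_t}(x')e^{-a\tau d}+r$, where $a>0$ and $\|r\|_{\Omega_t}=o(\tau^{j-3/2})$.

For a background solution $H$ in all of $\Omega$, set

$$\mathcal I(H)=ik\int_{\partial\Omega}(\nu\times H)\cdot\Big(\overline{(\Lambda_D-\Lambda_\emptyset)(\nu\times H)}\times\nu\Big)\,dS.$$

Lemma 1 below gives background solutions $H_{\eta,\ell}$ in $\Omega$ that converge to $H_{t-\eta}$ in $H_{\rm loc}(\operatorname{curl},\Omega_{t-\eta})$. The indicator function of [9] is

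$$I_\rho(\tau,t)=\lim_{\eta\downarrow0}\lim_{\ell\to\infty}\tau\,\mathcal I(H_{\eta,\ell}).$$

**Theorem.**

**(a)** *There is an OD family of order $2$, independent of the obstacle, that satisfies (O0)–(O3) with $Z_t=\mathbb R^2$ for all $t$.*

**(b)** *For either kind of obstacle, take any OD family such that $(x',h)\in\partial D$ for some $x'\in Z_h$. Then $I_\rho(\tau,t)$ exists for $t\le h$, is independent of the approximating sequences, and satisfies*

$$\lim_{\tau\to\infty}|I_\rho(\tau,t)|=0\quad\text{for }t<h_D(\rho),\qquad \liminf_{\tau\to\infty}|I_\rho(\tau,h_D(\rho))|>0.$$

### Relation to the statement in [9]

Part (b) contains [9, Theorem 1.1]. This comparison is not used in the proof.

Each probing field in [9, §3] is a sum of three terms:

- a leading term of order $\tau^m$, obtained by applying a differential operator of order $m$ to a cut-off exponential with phase $e^{i\tau x_1}$ and decay $e^{-\tau dA(x')}$;
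- a term of norm $O(\tau^{m-3/2}e^{-a\tau(s-t)})$ on $\Omega_s$, for $s\ge t$;
- a term of norm $O(\tau^{m-N+1/2})$, with $N$ large.

The orders of $(E,H)$ are $(1,2)$ in the penetrable case and $(2,1)$ in the impenetrable case. In the leading term, regard $\tau d$ as a variable, keep the top power of $\tau$, and freeze the coefficients at $d=0$. The error is $O(\tau^{m-1}e^{-a\tau d})$ for some $a>0$, so its norm is $O(\tau^{m-3/2})$. This gives (O1) and (O2) with $j=1$ in the first case, and (O1)–(O3) with $j=2$ in the second. Property (O0) is the continuity used there to define the indicator.

With the polarization chosen nondegenerate, as [9] requires, $Z_t$ is the set where the cut-off is nonzero. The lower bounds in [9] tacitly assume that this set contains the contact points. We need it to contain one. Some such condition is necessary, since otherwise the probing field could be negligible on $D$.

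### Standard facts

Define

$$q_0(u,v)=(\epsilon_0^{-1}\operatorname{curl}u,\operatorname{curl}v)-k^2(\mu u,v),$$

and define $q$ likewise with $\epsilon$ in place of $\epsilon_0$. Let $X=H_0(\operatorname{curl},G)$, with its elements extended by zero to $\Omega$. Besides traces, Green's formula and density of smooth fields in $H(\operatorname{curl})$ [11, Chapter 3], we use three classical facts.

**(F1) Maxwell compactness** [15, 2]. If $v_n\rightharpoonup0$ in $H_0(\operatorname{curl})$ of a bounded Lipschitz open set and $\operatorname{div}(\mu v_n)=0$ there, then $v_n\to0$ in $L^2$.

This is the fact behind the Fredholm alternative for the forward problem. Since $k$ is not an eigenvalue, $q(v,\cdot)=f$ has a unique solution $v\in X$, depending continuously on the bounded antilinear functional $f$ on $X$. The same holds for $q_0$ on $H_0(\operatorname{curl},\Omega)$.

**(F2) Unique continuation** [3, 13]. A solution of (1) in a connected open set that vanishes on a nonempty open subset is zero.

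**(F3) Analyticity** [5, §8.6]. Distributional solutions of a homogeneous elliptic system with constant coefficients are real analytic. (The adjugate matrix reduces this to the scalar case.)

## 3. OD solutions: proof of (a)

**A potential.** Let

$$PB=\operatorname{curl}(\mu^{-1}\operatorname{curl}B)-\epsilon_0\nabla\operatorname{div}(\epsilon_0B)-k^2\epsilon_0B.$$

For any smooth $B$, the fields

$$E^B=ikB+\tfrac ik\nabla\operatorname{div}(\epsilon_0B),\qquad H^B=\mu^{-1}\operatorname{curl}B$$

satisfy

$$\operatorname{curl}E^B=ik\mu H^B,\qquad \operatorname{curl}H^B+ik\epsilon_0E^B=PB. \tag{2}$$

The principal symbol of $P$ is

$$p(x,\zeta)v=-\zeta\times\mu^{-1}(\zeta\times v)+(\zeta\cdot\epsilon_0v)\,\epsilon_0\zeta.$$

It is elliptic, because for real nonzero $\zeta$ and $v$,

$$v\cdot pv=|\mu^{-1/2}(\zeta\times v)|^2+(\zeta\cdot\epsilon_0v)^2>0.$$

For all complex $\zeta$ and $v$ we also have

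$$\zeta\cdot pv=(\zeta\cdot\epsilon_0\zeta)(\zeta\cdot\epsilon_0v). \tag{3}$$

**A contour integral.** For $z\in\mathbb C$ put $\varphi=x_1+zd$ and $\zeta=\nabla\varphi=(1,0,z)$. The polynomial $z\mapsto\det p(x,\zeta)$ has leading coefficient $\det p(x,e_3)>0$ and no real roots. The values of $(\epsilon_0,\mu)$ form a compact set. Hence there is one positively oriented circle $\Gamma\subset\{\operatorname{Im}z\ge2a\}$, with $a>0$, that encloses all roots in the upper half-plane for every $x\in\mathbb R^3$. On $\Gamma$ the matrix $p$ is invertible, and $|e^{i\tau\varphi}|\le e^{-2a\tau d}$ for $d\ge0$.

Write

$$e^{-i\tau\varphi}Pe^{i\tau\varphi}=\tau^2p+\tau P_1+P,$$

where $P_1$ is a first-order operator depending polynomially on $z$. Fix $N\ge2$. For $z\in\Gamma$ define

$$b_{-1}=0,\qquad b_0=p^{-1}e_1,\qquad b_n=-p^{-1}(P_1b_{n-1}+Pb_{n-2})\quad(n\ge1),$$

and set

$$B=\frac1{2\pi i}\oint_\Gamma e^{i\tau\varphi}\sum_{n=0}^N\tau^{-n}b_n\,dz.$$

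The recursion gives

$$PB=\frac1{2\pi i}\oint_\Gamma e^{i\tau\varphi}\Big(\tau^2e_1+\tau^{1-N}(P_1b_N+Pb_{N-1})+\tau^{-N}Pb_N\Big)dz.$$

The first term is entire in $z$, so its integral vanishes. Thus $F=1_{\Omega_t}PB$ satisfies $\|F\|=O(\tau^{1-N})$.

**Exact solutions.** Use (F1) to find $H'\in H_0(\operatorname{curl},\Omega)$ with

$$q_0(H',\phi)=(\epsilon_0^{-1}F,\operatorname{curl}\phi)\qquad\text{for all }\phi\in H_0(\operatorname{curl},\Omega),$$

and put $E'=(ik\epsilon_0)^{-1}(F-\operatorname{curl}H')$. This pair solves (2) with $F$ in place of $PB$, and $\|E'\|+\|H'\|=O(\tau^{1-N})$. Therefore

$$(E_t,H_t)=(E^B-E',\,H^B-H')$$

solves (1) in $\Omega_t$. For fixed $\tau$, both $B\in C^\infty(\overline\Omega)$ and $F\in L^2(\Omega)$ depend continuously on $t$. This gives (O0).

**Asymptotics.** By (3), $\zeta\cdot\epsilon_0b_0=1/(\zeta\cdot\epsilon_0\zeta)$. Differentiating under the integral gives, in $\Omega_t$,

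$$H^B=O(\tau e^{-2a\tau d}),\qquad E^B=\frac{\tau^2}{ik}\,\frac1{2\pi i}\oint_\Gamma\frac{e^{i\tau\varphi}\,\zeta}{\zeta\cdot\epsilon_0(x)\zeta}\,dz+O(\tau e^{-2a\tau d}).$$

Replacing $\epsilon_0(x)$ by $\epsilon_0(x',t)$ costs $O(\tau^2de^{-2a\tau d})=O(\tau e^{-a\tau d})$.

The quadratic $\zeta\cdot\epsilon_0(x',t)\zeta$ is positive for real $z$, so it has exactly one root $z_+(x')$ in the upper half-plane, and this root is simple. By (3), $p$ is singular there, so $z_+$ lies inside $\Gamma$. With $\zeta_+=(1,0,z_+)$, the residue theorem gives

$$E^B=\tau^2e^{i\tau x_1}\mathcal E_t(x',\tau d)+O(\tau e^{-a\tau d}),\qquad \mathcal E_t(x',s)=\frac{e^{iz_+s}\,\zeta_+}{2ik\;e_3\cdot\epsilon_0(x',t)\zeta_+}. \tag{4}$$

This profile never vanishes. Since $\|e^{-a\tau d}\|_{\Omega_t}=O(\tau^{-1/2})$, properties (O1)–(O3) follow with $j=2$. ∎

## 4. Runge approximation

**Lemma 1.** *Every background solution $H$ in $\Omega_s$ is a limit in $H_{\rm loc}(\operatorname{curl},\Omega_s)$ of background solutions in $\Omega$.*

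*Proof.* Let $\lambda$ be a continuous linear functional on this Fréchet space that annihilates all background solutions in $\Omega$. By the Hahn–Banach theorem, it suffices to show that $\lambda(H)=0$. By continuity, $\lambda(\phi)$ depends only on the restriction of $\phi$ to some open set $O\Subset\Omega_s$.

Choose $v\in H_0(\operatorname{curl},\Omega)$ with $q_0(\phi,v)=\lambda(\phi)$ for all $\phi\in H_0(\operatorname{curl},\Omega)$. Both sides vanish when $\phi$ is a background solution in $\Omega$. By (F1), these two kinds of fields together span $H(\operatorname{curl},\Omega)$, so the identity holds on that whole space.

It follows that $v$, extended by zero, is a background solution in $\mathbb R^3\setminus\overline O$. By (F2), it vanishes in every open ball or half-space that misses $\overline O$ and meets $\mathbb R^3\setminus\overline\Omega$. So it vanishes near $\partial\Omega$ and in $\{x_3<s+\delta\}$ for some $\delta>0$.

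Take $\psi\in C_c^\infty(\Omega_s)$ equal to $1$ near $\overline O\cup\operatorname{supp}v$. Since $H$ is a solution near $\operatorname{supp}v$,

$$\lambda(H)=\lambda(\psi H)=q_0(\psi H,v)=0.\qquad∎$$

## 5. The reflected field

Put $\gamma=\epsilon^{-1}-\epsilon_0^{-1}$. In the penetrable case, $\gamma$ vanishes outside $D$ and is uniformly definite on $D$, and we set $T=0$.

In the impenetrable case $\gamma=0$. We then let $T:H(\operatorname{curl},D)\to H_0(\operatorname{curl},\Omega)$ be a linear extension operator that is bounded for both the $L^2$ and the $H(\operatorname{curl})$ norms.

Ordinary reflection provides such an operator. By density and a partition of unity, it suffices to extend a smooth field $u$ with small support in a chart where $D=\{y_3>g(y')\}$. Regard $u$ as a 1-form and pull it back by

$$\Phi(y)=\big(y',\,g(y')+|y_3-g(y')|\big).$$

Pull-back by a Lipschitz map commutes with the exterior derivative, as one sees by mollifying the map. Thus $|Tu|\le C|u\circ\Phi|$ and $|\operatorname{curl}Tu|\le C|(\operatorname{curl}u)\circ\Phi|$. Both bounds follow, since $\Phi$ preserves volume on each side of the graph.

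For either obstacle and any $u\in H(\operatorname{curl},D)$, define the *reflected field* $w=Wu$ by

$$w+Tu\in X,\qquad q(w,\phi)=-(\gamma\operatorname{curl}u,\operatorname{curl}\phi)_D\quad\text{for all }\phi\in X. \tag{5}$$

By (F1), $W$ is a bounded operator into $H_0(\operatorname{curl},\Omega)$. In the impenetrable case, $w=-u$ on $D$. The real quadratic form

$$J(u)=q_0(w,w)+\big(\gamma\operatorname{curl}(u+w),\operatorname{curl}(u+w)\big)_D$$

is therefore bounded on $H(\operatorname{curl},D)$.

**Lemma 2.** *For every background solution $H$ in $\Omega$, we have $\mathcal I(H)=J(H|_D)$. There are constants $c,C>0$ such that, for all $u\in H(\operatorname{curl},D)$,*

$$|J(u)|\ge c\|\operatorname{curl}u\|_D^2-C\|Wu\|^2. \tag{6}$$

*Proof.* Let $w=W(H|_D)$. By (5), $H_D=H+w$ solves the obstacle problem with $\nu\times H_D=\nu\times H$ on $\partial\Omega$. In the impenetrable case it vanishes on $D$. Green's formula gives

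$$ik\int_{\partial\Omega}(\nu\times H)\cdot\overline E\,dS=q_0(H,H),$$

and the same identity for $(E_D,H_D)$ with $q$ in place of $q_0$. Subtracting and expanding,

$$\mathcal I(H)=q(H_D,H_D)-q_0(H,H)=J(H|_D)+2\operatorname{Re}q_0(w,H). \tag{7}$$

The last term vanishes because $w\in H_0(\operatorname{curl},\Omega)$.

For (6), let $w=Wu$. If $\gamma$ is positive definite on $D$, or if the obstacle is impenetrable (so that $u+w=0$ on $D$), then

$$J(u)+C\|w\|^2\ge2c\big(\|\operatorname{curl}w\|_D^2+\|\operatorname{curl}(u+w)\|_D^2\big)\ge c\|\operatorname{curl}u\|_D^2.$$

If $\gamma$ is negative definite on $D$, expand $J$ and take $\phi=w$ in (5). This gives

$$-J(u)=q(w,w)-(\gamma\operatorname{curl}u,\operatorname{curl}u)_D\ge c\|\operatorname{curl}u\|_D^2-C\|w\|^2.\qquad∎$$

**Lemma 3.** *Let $u_n\in H(\operatorname{curl},D)$ with $\operatorname{curl}u_n\rightharpoonup0$ in $L^2(D)$. In the impenetrable case, assume also that $\|u_n\|_D\to0$. Then $\|Wu_n\|\to0$.*

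*Proof.* In both cases $Tu_n\to0$ strongly in $L^2$ and weakly in $H(\operatorname{curl},\Omega)$. By (5), $v_n=Wu_n+Tu_n$ is a bounded linear function of $(\operatorname{curl}u_n,Tu_n)$. Hence $v_n\rightharpoonup0$ in $X$.

Let $\Pi$ be the projection of $L^2(\Omega)$ onto the closed subspace $\{\phi\in X:\operatorname{curl}\phi=0\}$, orthogonal for $(\mu\,\cdot,\cdot)$. Testing (5) with curl-free fields gives $\Pi Wu_n=0$. Therefore

$$Wu_n=(1-\Pi)v_n-(1-\Pi)Tu_n.$$

The last term tends to zero in $L^2$. The fields $(1-\Pi)v_n$ tend weakly to zero in $X$. They are $\mu$-orthogonal to $\nabla C_c^\infty(G)$, so $\operatorname{div}\big(\mu(1-\Pi)v_n\big)=0$ in $G$. By (F1), they also tend to zero in $L^2$. ∎

## 6. The size of an OD solution on the obstacle

**Lemma 4.** *Under the hypothesis of (b), $\|E_h\|_D\ge c\,\tau^{j-3/2}$ for some $c>0$ and all large $\tau$. If (O3) holds, then also $\|H_h\|_D=o(\|E_h\|_D)$.*

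For the family in (a), the first claim is immediate from (4). The rescaling below is needed only to allow the weaker remainder in (O1), which is the one stated in [9].

*Proof.* Let $K=\{x'\in Z_h:(x',h)\in\overline D\}$, which is bounded and nonempty. Fix $x_0=(x_0',h)$ with $x_0'\in K$. Since $D$ contains a cone with vertex $x_0$, there is a ball $Q\subset\mathbb R^3_+=\{y_3>0\}$ with $x_0+Q/\tau\subset D$ for all $\tau\ge1$. By (O1),

$$U_\tau(y):=\tau^{-j}e^{-i\tau x_{0,1}}E_h(x_0+y/\tau)=e^{iy_1}\mathcal E_h(x_0'+y'/\tau,y_3)+R_\tau(y),$$

where $R_\tau$, extended by zero, is bounded in $L^2(\mathbb R^3_+)$. Every bounded subset of $\mathbb R^3_+$ lies in the domain of $U_\tau$ for large $\tau$.

We claim that $m(x_0'):=\liminf_\tau\|U_\tau\|_Q^2$ is positive. Take a sequence realizing this lower limit, along which $R_\tau\rightharpoonup R$. Then $U_\tau$ converges weakly in $L^2$ of bounded sets to

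$$U=e^{iy_1}\mathcal E_h(x_0',y_3)+R.$$

The first term is nonzero and its modulus is independent of $y'$, so it is not in $L^2(\mathbb R^3_+)$. Hence $U\ne0$.

Equation (1) gives $\operatorname{div}(\epsilon_0E_h)=0$ and thus $PE_h=0$. The rescaled coefficients converge locally with all derivatives, so $p(x_0,-i\nabla)U=0$. By (F3), $U$ is analytic. Therefore $m(x_0')\ge\|U\|_Q^2>0$, as claimed.

The shrinking balls attached to finitely many distinct points of $K$ are eventually disjoint. Changing variables gives

$$\liminf_{\tau\to\infty}\tau^{3-2j}\|E_h\|_D^2\ge\sum_{x'\in K}m(x')>0. \tag{8}$$

Now assume (O3). Substituting $s=\tau d$,

$$\tau^{3-2j}\|H_h\|_D^2\le C\int_{Z_h}\int_0^\infty1_D(x',h+s/\tau)\,e^{-2as}\,ds\,dx'+o(1).$$

The integrand tends to zero for $x'\notin K$, and $D$ is bounded. By dominated convergence,

$$\limsup_{\tau\to\infty}\tau^{3-2j}\|H_h\|_D^2\le C\operatorname{area}(K)<\infty.$$

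If $K$ has area zero, the second claim follows from (8). Otherwise $K$ is uncountable, so the sum in (8) is infinite and the claim follows again. ∎

## 7. Proof of (b)

Let $t\le h$. Then $D\subset\Omega_t$ and $D\Subset\Omega_{t-\eta}$. Lemma 2, the continuity of $J$ and (O0) show that the limits defining the indicator exist, and that

$$I_\rho(\tau,t)=\tau J(H_t|_D).$$

If $t<h$, the boundedness of $J$ and (O2) give

$$|I_\rho(\tau,t)|\le C\tau\big(\|E_t\|_{\Omega_h}^2+\|H_t\|_{\Omega_h}^2\big)\longrightarrow0.$$

If $t=h$, put $u_\tau=H_h|_D/\|E_h\|_D$. By (1), $\|\operatorname{curl}u_\tau\|_D$ lies between two positive constants. By (O2), Lemma 4 and $j\ge1$, we have $\operatorname{curl}u_\tau\to0$ in $L^2(D\cap\Omega_s)$ for every $s>h$. These sets exhaust $D$, so $\operatorname{curl}u_\tau\rightharpoonup0$ in $L^2(D)$. In the impenetrable case, Lemma 4 also gives $\|u_\tau\|_D\to0$.

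Lemma 3 now yields $\|Wu_\tau\|\to0$. By (6), $|J(u_\tau)|\ge c>0$ for large $\tau$. Using Lemma 4 once more,

$$|I_\rho(\tau,h)|=\tau\|E_h\|_D^2\,|J(u_\tau)|\ge c'\tau^{2j-2}\ge c'>0.\qquad∎$$

## 8. Two variants

Neither variant is needed for the theorem. They match two conventions used in [9].

**Solutions with orders $(1,2)$.** The family in (a) serves both obstacles, but §3 also produces the other type used in [9]. Run the construction with $\epsilon_0$ and $\mu$ interchanged, call the result $(\tilde E,\tilde H)$, and put $(E,H)=(-\tilde H,\tilde E)$. The same estimates show that this is an OD family of order $1$, with $H$ of size $\tau^2$ and profile

$$\mathcal E_t(x',s)=-\frac1{2\pi}\oint_\Gamma e^{izs}f(z)\,dz,\qquad f=\epsilon_0^{-1}(\zeta\times b_0)\big|_{x=(x',t)}.$$

The function $f$ is rational, is real and finite on $\mathbb R$, and vanishes at infinity. It is nonzero, since otherwise $e_1=pb_0$ would be parallel to $\mu\zeta$ for every real $z$. So $f$ has a pole in the upper half-plane, and the profile is a nonzero exponential polynomial. Again $Z_t=\mathbb R^2$.

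**Prescribed electric data.** In [9, §5.2], $\nu\times E$ is prescribed instead of $\nu\times H$. Assume that $k$ is not an eigenvalue for that condition either, and drop the boundary condition on $\partial\Omega$ from the definition of $X$. Then $w=H_D-H$ still satisfies (5).

Green's formula gives $q(H_D,H_D)=q_0(H_D,H)$. The algebraic expansion in (7) therefore yields

$$ik\int_{\partial\Omega}\big(\nu\times(H-H_D)\big)\cdot\overline E\,dS=-q_0(w,H)=J(H|_D).$$

In Lemma 3, the fields $v=(1-\Pi)v_n$ now satisfy $\nu\cdot\mu v=0$ on $\partial\Omega$, and (F1) holds for these boundary conditions too [2]. The rest of the proof is unchanged, so the theorem also holds for this indicator.
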